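\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oc}{{!}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\VEC}{\mathsf{VEC}}

\title{Classifying Differential Modalities\\ of Real and Complex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The axioms of a differential category describe differentiation by equations and make no mention of limits. Here we ask which theories of functions satisfy them. Suppose that the scalars are real or complex, that the non-linear maps from $n$-space to the line are determined by their values at points, and that these maps form a separable Fr\'echet space on which evaluation is continuous. We prove that every such map is then smooth, and that the deriving transformation is the limit of the difference quotient. Neither the maps nor the deriving transformation are assumed to be continuous, and the modality need not be monoidal.

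When the function spaces are Fr\'echet algebras we give a complete classification. Over the complex numbers there is one model, the entire functions. Over the real numbers the models correspond bijectively to countably generated scales of subadditive weights: each is a class of ultradifferentiable functions, lying between the entire functions and the smooth functions. Arbitrary scales classify the complete multiplicatively convex models with continuous operations, which include the real analytic and the Gevrey functions. The Seely isomorphisms hold, after completing the tensor product, exactly when the scale is closed under doubling.
\end{abstract}

\tableofcontents

\section{Introduction}

A differential category \cite{BCS06} has a coalgebra modality, which says what the non-linear maps are, and a deriving transformation, which says how to differentiate them. The axioms are the product rule, the linear rule, the chain rule and the interchange rule. The non-linear maps are customarily called ``smooth'', although nothing in the definition refers to a limit. Two basic questions follow. When the non-linear maps really are functions of real variables, must they be smooth, with the usual derivative? And which classes of functions occur? The purpose of this paper is to answer both questions for models whose function spaces are complete.

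Previous work has approached these matters through uniqueness. Blute, Cockett, Lemay and Seely \cite{BCLS20} proved that, for a monoidal coalgebra modality, the competing axiomatizations of differentiation agree. Lemay \cite{Lem26} then proved that a monoidal coalgebra modality has at most one deriving transformation. These results do not identify that transformation with a limit, and indeed Garner and Lemay \cite{GL25} have shown that a purely formal derivative can be adjoined to any modality on a suitable category. Nor do they apply to non-monoidal modalities, whose importance is stressed in \cite{BCLS20} and which include the free $\mathcal{C}^\infty$-ring modality \cite{BCS06,CLL21}. For these, Vienney \cite{Vie25} has shown that uniqueness fails in general.

Our first result is that, in the presence of points and completeness, the equations determine the analysis. Suppose that the scalars are $\R$ or $\C$ and that the non-linear maps from $n$-space to the line are determined by their values. They then form spaces of functions $F_n$, closed under substitution and equipped with abstract partial derivatives. We call such a family a \emph{calculus}. If each $F_n$ admits a separable Fr\'echet topology finer than pointwise convergence, then every function in the calculus is smooth and the abstract derivatives are the classical ones (Theorem \ref{rigid}). The functions are not assumed to be even measurable, and no relation between the topology and the derivative is assumed.

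Our main result is a list of all the models in which the $F_n$ are separable Fr\'echet \emph{algebras} (Theorems \ref{classification} and \ref{main}). Over $\C$ the entire functions are the only one. Over $\R$ there is a complete invariant, namely the rate at which the seminorms of $\ee^{\ii\xi x}$ grow with the frequency $\xi$. This is recorded by a set of subadditive functions which we call a \emph{scale}. We prove that the calculus consists of \emph{all} functions whose Chebyshev coefficients decay at the rates in its scale, and that every countably generated scale arises from exactly one calculus. In particular, this classifies the finitary codifferential structures on vector spaces which satisfy the same hypotheses (Corollary \ref{modalities}). If continuity of the operations is assumed, then metrizability and separability can be dropped, and the models correspond to arbitrary scales.

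Classes of functions defined by such decay conditions are called ultradifferentiable, and they have been studied since Gevrey, Denjoy and Carleman; subadditive weights are due to Beurling (see \cite{Bjo66,BMT90}). Among classes which are \emph{given} by weights, closure under composition was characterized by Fern\'andez and Galbis \cite{FG06} and by Rainer and Schindl \cite{RS14}. The construction in Section \ref{scalesec} is close to that work. What is new is the converse: smoothness and the existence of weights both follow from the equations of a differential category. Similarly, Artstein-Avidan, K\"onig and Milman \cite{AKM10} determined the operators on $\mathcal{C}^1(\R)$ which satisfy the chain rule, but there the domain is given and already consists of differentiable functions. Here the domain is the unknown.

The classification also shows how the monoidal case sits among the others. In Section \ref{seelysec} we prove that the Seely isomorphisms hold for the completed tensor product exactly when the scale is closed under doubling. This is the counterpart of the moderate growth condition used by Kriegl, Michor and Rainer \cite{KMR15} to obtain Cartesian closed categories of Denjoy--Carleman maps. Section \ref{examples} locates the classical function classes in the list, and gives examples which show that the hypotheses on points, on the topology, and on the multiplication cannot be omitted. Two estimates are proved in the appendices.

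\paragraph{Conventions:} Maps in a monoidal category are composed in diagrammatic order, while $f\circ g$ denotes the usual composite of functions. The monoidal unit is $K$ and the symmetry is $\sigma$. The field $\kk$ is $\R$ or $\C$, and over $\C$ ``smooth'' means holomorphic. For $\xi\in\R^n$ we write $|\xi|=\sum_j|\xi_j|$. A locally convex algebra is \emph{multiplicatively convex} if its topology is defined by seminorms with $p(fg)\le p(f)p(g)$. A \emph{Fr\'echet algebra} is a complete metrizable multiplicatively convex algebra. We use without comment that piecewise continuous, compactly supported maps into a complete locally convex space have integrals, and that these commute with continuous linear maps.

\section{Differential Categories and Calculi}\label{calcsec}

In this section we recall differential categories and extract from them the structure to be classified. For further details see \cite{BCS06,BCLS20}.

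A \textbf{coalgebra modality} on a symmetric monoidal category is a comonad $(\oc,\delta,\varepsilon)$ with natural cocommutative comonoid structures $(\oc A,\Delta,e)$ for which $\delta$ is a comonoid morphism. A \textbf{differential category} is a symmetric monoidal category $\X$, enriched in commutative monoids, with a coalgebra modality and a natural transformation $\dd:\oc A\otimes A\to\oc A$, the \textbf{deriving transformation}, satisfying:
\begin{description}
\item[{\bf [d.1]}] Constant Rule: $\dd e=0$;
\item[{\bf [d.2]}] Product Rule: $\dd\Delta=(\Delta\otimes1)(1\otimes\dd)+(\Delta\otimes1)(1\otimes\sigma)(\dd\otimes1)$;
\item[{\bf [d.3]}] Linear Rule: $\dd\varepsilon=e\otimes1$;
\item[{\bf [d.4]}] Chain Rule: $\dd\delta=(\Delta\otimes1)(\delta\otimes\dd)\dd$;
\item[{\bf [d.5]}] Interchange Rule: $(\dd\otimes1)\dd=(1\otimes\sigma)(\dd\otimes1)\dd$.
\end{description}
By \textbf{[d.4]} and naturality, for $g:\oc A\to B$ and $f:\oc B\to K$ we have
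\begin{equation}\label{chain}
\dd\,\delta\,\oc(g)f=(\Delta\otimes1)\bigl(\delta\,\oc(g)\otimes\dd g\bigr)\,\dd f .
\end{equation}

We say that $\X$ is a differential category \textbf{over $\kk$} if it has finite biproducts, the rig $\X(K,K)$ is identified with $\kk$, and $e:\oc 0\to K$ is invertible. The last condition ensures that the only constants are the scalars. Each map $a:K\to A$ then determines a comonoid morphism $\widehat a=e^{-1}\delta\,\oc(ea):K\to\oc A$, and the comonad identities give
\begin{equation}\label{hat}
\widehat a\,\varepsilon=a,\qquad \widehat a\,\oc(h)=\widehat{ah},\qquad \widehat a\,\delta=\widehat{\widehat a}.
\end{equation}
For $f:\oc A\to B$ we write $f(a)=\widehat af$. Thus a map $\oc(K^n)\to K$ determines a function $\kk^n\to\kk$.

\begin{definition}
A differential category over $\kk$ has \textbf{enough points} if, for all $n$, distinct maps $\oc(K^n)\to K$ determine distinct functions $\kk^n\to\kk$.
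\end{definition}

\begin{definition}
A \textbf{calculus} over $\kk$ is a family of sets $F_n$ of functions $\kk^n\to\kk$, $n\geq 0$, which contains the polynomials and is closed under substitution (so $f\circ g\in F_n$ for $f\in F_k$ and $g\in(F_n)^k$), together with $\kk$-linear maps $\partial_1,\dots,\partial_n:F_n\to F_n$ satisfying:
\begin{description}
\item[{\bf [C.1]}] Product Rule: $\partial_j(fg)=f\,\partial_jg+g\,\partial_jf$;
\item[{\bf [C.2]}] Linear Rule: $\partial_jx_j=1$, and $\partial_jx_l=0$ for $l\ne j$;
\item[{\bf [C.3]}] Chain Rule: $\partial_j(f\circ g)=\sum_l\bigl((\partial_lf)\circ g\bigr)\,\partial_jg_l$.
\end{description}
On $F_1$ we write $\partial$ for $\partial_1$.
\end{definition}

We do not require the $\partial_j$ to commute. They vanish on constants, by \textbf{[C.1]} and linearity. So if $\iota_j$ is the $j$th basis vector, \textbf{[C.3]} gives
\begin{equation}\label{line}
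\partial_jf(a)=\partial\bigl(t\mapsto f(a+t\iota_j)\bigr)(0).
\end{equation}

\begin{lemma}\label{extract}
In a differential category over $\kk$ with enough points, the sets $F_n=\X(\oc(K^n),K)$ form a calculus, with $\partial_jf=(1\otimes\iota_j)\dd f$.
\end{lemma}
\begin{proof}
The constants are the multiples of $e$ and the coordinates are the maps $\varepsilon\pi_j$. Since $\widehat a$ is a comonoid morphism, $\Delta(f\otimes g)$ is the pointwise product. By \eqref{hat}, the coKleisli composite $\delta\,\oc(g)f$ is the function $f\circ g$. Now \textbf{[C.1]} and \textbf{[C.2]} are instances of \textbf{[d.2]} and \textbf{[d.3]}, and \textbf{[C.3]} is \eqref{chain} with $g=\sum_lg_l\iota_l$.
\end{proof}

For finitary modalities on vector spaces nothing is lost in passing to the calculus. A differential structure on $\VEC_\kk^{op}$ is a monad $\mathsf S$ on $\VEC_\kk$ taking values in commutative algebras, with a natural map $\dd:\mathsf SV\to\mathsf SV\otimes V$, subject to the duals of the axioms above. We call it a \textbf{function modality} if $\mathsf S$ preserves filtered colimits, $\mathsf S0=\kk$, and there are enough points. The following construction is the one used for smooth functions in \cite{BCS06,CLL21}.

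\begin{proposition}\label{correspondence}
Lemma \ref{extract} gives a bijection between isomorphism classes of function modalities on $\VEC_\kk$ and calculi in which the $\partial_j$ commute.
\end{proposition}
\begin{proof}
Let $F$ be such a calculus. Regard vectors $v\in V$ as functions on the algebraic dual $V^*$, and let $\mathsf S_FV$ be the algebra of functions on $V^*$ of the form $f(v_1,\dots,v_n)$ with $f\in F_n$. The assignment $V\mapsto\kk^{V^*}$ is a monad whose multiplication is restriction to the evaluation functionals. Since $F$ is closed under substitution, $\mathsf S_F$ is a submonad, and it is finitary by construction. Put
\[
\dd\bigl(f(v_1,\dots,v_n)\bigr)=\sum_j(\partial_jf)(v_1,\dots,v_n)\otimes v_j .
\]
Any two presentations of an element can be rewritten, by linear substitutions, in terms of one linearly independent tuple. By \textbf{[C.2]} and \textbf{[C.3]} this does not change the right-hand side, and for an independent tuple $f$ is unique. So $\dd$ is well defined, and it is clearly natural. On elements, \textbf{[d.1]}--\textbf{[d.5]} say that $\partial_j1=0$, that \textbf{[C.1]}--\textbf{[C.3]} hold, and that the $\partial_j$ commute. Hence $\mathsf S_F$ is a function modality, and its calculus is $F$.

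Conversely, let $\mathsf S$ be a function modality with calculus $F$. The $\partial_j$ commute by \textbf{[d.5]}. Send $h\in\mathsf SV$ to the function $a\mapsto\widehat a(h)$ on $V^*$. This is an algebra morphism, and \eqref{hat} says that it is a monad morphism. For $V=\kk^n$ it is a bijection onto $\mathsf S_FV$ which preserves $\dd$. As both monads are finitary, the same holds for every $V$.
\end{proof}

\section{Differentiation for Topological Calculi}

In this section we show that a calculus with complete function spaces and continuous operations has the classical derivative. Write $\tau_af$ for the translate $x\mapsto f(x+a)$.

\begin{definition}
A \textbf{topological calculus} is a calculus with a complete Hausdorff locally convex topology on each $F_n$ such that:
\begin{description}
\item[{\bf [T.1]}] multiplication, the evaluations $f\mapsto f(a)$, the substitution operators $f\mapsto f\circ g$, and the operators $\partial_j$ are continuous;
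\item[{\bf [T.2]}] translation $\kk^n\times F_n\to F_n$, $(a,f)\mapsto\tau_af$, is continuous.
\end{description}
It is \textbf{multiplicatively convex} if each $F_n$ is.
\end{definition}

Since $f(a)=\tau_af(0)$, the functions in a topological calculus are continuous.

\begin{lemma}\label{parameters}
In a topological calculus, let $g\in(F_{r+n})^k$ and write $g_a=g(a,-)$ for $a\in\kk^r$. Then $(a,f)\mapsto f\circ g_a$ is a continuous map $\kk^r\times F_k\to F_n$. Consequently, as $a$ ranges over a compact set, the operators $f\mapsto f\circ g_a$ are equicontinuous.
\end{lemma}
\begin{proof}
One obtains $f\circ g_a$ from $f\circ g$ by translating by $(a,0)$ and then substituting $x\mapsto(0,x)$. Equicontinuity follows from joint continuity by compactness.
\end{proof}

The idea of the next proof is that the three-variable function $f(ax+b)$ satisfies a linear differential equation in $a$ and $b$, whatever $f$ may be. Completeness turns this equation into a relation in $F_1$, to which $\partial$ can be applied.

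\begin{theorem}\label{classical}
In a topological calculus every function is smooth and $\partial_j=\partial/\partial x_j$.
\end{theorem}
\begin{proof}
Let $D$ be the ordinary derivative if $\kk=\R$, and the Wirtinger derivative $\partial/\partial z$ if $\kk=\C$. Let $f\in F_1$ and put $f_{a,b}(x)=f(ax+b)$. By Lemma \ref{parameters}, $f_{a,b}\in F_1$ depends continuously on $(a,b)$. Let $\varphi:\kk^2\to\kk$ be a compactly supported $\mathcal C^\infty$ test function, and write $\varphi_1,\varphi_2$ for the result of applying $D$ in the first and second variable. Integrating against Lebesgue measure, define
\[
u=x\cdot\iint f_{a,b}\,\varphi_2(a,b)\,da\,db\;-\;\iint f_{a,b}\,\varphi_1(a,b)\,da\,db\quad\in F_1 .
\]
For fixed $x$, the substitution $b=y-ax$ gives
\[
u(x)=-\iint f(y)\,D_a\bigl[\varphi(a,y-ax)\bigr]\,da\,dy=0 .
\]
So $u=0$, and therefore $\partial u(0)=0$. By the chain rule, $\partial f_{a,b}(0)=a\,\partial f(b)$. The product rule, the continuity of $\partial$, and an integration by parts in $a$ now give
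\[
0=\iint f(b)\,\varphi_2-\iint a\,\partial f(b)\,\varphi_1=\iint f(b)\,\varphi_2+\iint\partial f(b)\,\varphi .
\]
Taking $\varphi(a,b)=\alpha(a)\beta(b)$ with $\int\alpha=1$, we find that $Df=\partial f$ as distributions. Iterating, $D^kf=\partial^kf$ is continuous for every $k$. Since $D$ is elliptic, $f$ is $\mathcal C^\infty$ in the real sense.

If $\kk=\C$ we must also show that $f$ is holomorphic. Fix $c\in\C$ and let $g=f-f(c)+c$, so that $g(c)=c$. The classical chain rule gives
\[
D(f\circ g)(c)=Df(c)^2+\Bigl|\frac{\partial f}{\partial\bar z}(c)\Bigr|^2,
\]
whereas \textbf{[C.3]} gives $Df(c)^2$. Hence $\partial f/\partial\bar z=0$.

Finally let $f\in F_n$. By \eqref{line}, its classical partial derivatives exist and equal the $\partial_jf$. These belong to $F_n$ and so are continuous. It follows by induction that $f$ is smooth.
\end{proof}

\section{Fr\'echet Calculi}

In this section we prove that, for separable Fr\'echet spaces, all the continuity required in the previous section is automatic.

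\begin{definition}
A \textbf{Fr\'echet calculus} is a calculus in which each $F_n$ admits the topology of a separable Fr\'echet space such that the evaluations $f\mapsto f(a)$ are continuous.
\end{definition}

By the closed graph theorem such a topology is unique, so this is a property of the calculus rather than extra structure. For the same reason, the substitution operators and the operators $f\mapsto hf$ are continuous. A separately continuous bilinear map of Fr\'echet spaces is continuous, so multiplication is continuous.

For the rest of the section let $F$ be a Fr\'echet calculus. Fix seminorms $p_1,p_2,\dots$ defining the topology of $F_1$, with $p_{j+1}\ge2p_j$. Then every continuous linear functional is bounded by some $p_m$, and $\sum_ju_j$ converges whenever $p_j(u_j)\le2^{-j}$ for all large $j$.

\begin{lemma}\label{baire}
There are a point $x_0\in\kk$ and sets $N_1,N_2,\ldots\subseteq\kk$ such that:
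\begin{enumerate}[{\em (i)}]
\item the closure of each $N_j$ is a neighbourhood of $x_0$;
\item if $x_j\in N_j$ for all $j\geq 1$, then $f(x_j)\to f(x_0)$ for every $f\in F_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_1,f_2,\dots$ be dense in $F_1$. The sets $E_m=\{x:|f(x)|\le p_m(f)\text{ for all }f\in F_1\}$ cover $\kk$. Consider the countably many sets
\[
N=E_m\cap f_1^{-1}(U_1)\cap\dots\cap f_j^{-1}(U_j),
\]
where the $U_l$ come from a countable base of $\kk$. The boundary of each $\overline N$ is nowhere dense, so by Baire's theorem some point $x_0$ lies in none of these boundaries. Choose $m$ with $x_0\in E_m$. Let $N_j$ be a set as above in which each $U_l$ contains $f_l(x_0)$ and has diameter less than $1/j$. Then $x_0\in N_j$, which gives (i). If $x_j\in N_j$ and $j\ge l$, then $|f(x_j)-f(x_0)|\le2p_m(f-f_l)+1/j$, which gives (ii).
\end{proof}

Closure under substitution now turns continuity along these special sequences into continuity along all sequences.

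\begin{proposition}\label{continuous}
Every function in $F_1$ is continuous.
\end{proposition}
\begin{proof}
As $F_1$ is closed under translation, it suffices to prove continuity at $x_0$. Suppose that $g\in F_1$ and $y_k\to x_0$, with $|g(y_k)-g(x_0)|$ bounded away from zero. We construct polynomials $h_0=x,h_1,h_2,\dots$ and points $x_j\in N_j\setminus\{x_0\}$ such that
\[
h_j(x_0)=x_0,\qquad h_j'(x_0)=1,\qquad h_j(x_j)\in\{y_1,y_2,\dots\},\qquad p_j(h_j-h_{j-1})\le2^{-j},
\]
and $h_j$ agrees with $h_{j-1}$ at $x_1,\dots,x_{j-1}$.

Given $h_{j-1}$, let $q(x)=(x-x_0)^2\prod_{1\le l<j}(x-x_l)$. The polynomial $h_{j-1}$ is a local homeomorphism at its fixed point $x_0$. So there are points $z\ne x_0$, arbitrarily close to $x_0$, with $h_{j-1}(z)=y_k$ for some $k$. Take one with $z\in\overline{N_j}$ and $q(z)\ne0$. The function $c(x)=(y_k-h_{j-1}(x))/q(x)$ is continuous near $z$ and vanishes at $z$. We may therefore choose $x_j\in N_j$ so close to $z$ that $q(x_j)\ne0$ and $|c(x_j)|\,p_j(q)\le2^{-j}$. Then $h_j=h_{j-1}+c(x_j)q$ is as required.

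The $h_j$ converge to some $h\in F_1$, with $h(x_0)=x_0$ and $h(x_j)\in\{y_1,y_2,\dots\}$ for all $j\ge1$. But then $g\circ h\in F_1$ contradicts Lemma \ref{baire}(ii).
\end{proof}

The next lemma is the classical argument, due to Banach, which passes from measurability to continuity. We use two facts from \cite{Kec95}: a continuous injection between Polish spaces takes Borel sets to Borel sets (Theorem 15.1), and a Borel map between Polish spaces has a continuous restriction to some comeagre set (Theorem 8.38).

\begin{lemma}\label{translation}
$F$ satisfies \textbf{\em [T.2]}.
\end{lemma}
\begin{proof}
The open sets $\{f:f(a)\ne0\}$ cover $F_n\setminus\{0\}$, so by separability countably many of them do. The corresponding evaluations give a continuous injection $F_n\to\kk^{\mathbb N}$. Fix $f\in F_n$ and $v\in\kk^n$, and consider the curve $\R\to F_n$, $t\mapsto\tau_{tv}f$. Its composite with this injection is continuous by Proposition \ref{continuous}. Hence the curve is Borel, and its restriction to some comeagre set $M\subseteq\R$ is continuous.

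Given $t_k\to t$, choose $s$ such that $s+t$ and all the $s+t_k$ lie in $M$. Then
\[
\tau_{t_kv}f=\tau_{-sv}\,\tau_{(s+t_k)v}f\longrightarrow\tau_{-sv}\,\tau_{(s+t)v}f=\tau_{tv}f .
\]
So the curve is continuous. By the Banach--Steinhaus theorem the operators $\tau_{tv}$ are equicontinuous for bounded $t$, and so $(t,f)\mapsto\tau_{tv}f$ is continuous. Composing these actions as $v$ runs over a real basis of $\kk^n$ gives \textbf{[T.2]}.
\end{proof}

For the derivatives we adapt the gliding hump argument used for derivations by Johnson \cite{Joh69} and Carpenter \cite{Car71}.

\begin{lemma}\label{hump}
The operators $\partial_j$ are continuous.
\end{lemma}
\begin{proof}
For $a\in\kk$ let $\ell_a(f)=\partial f(a)$, a linear functional on $F_1$. By \eqref{line} and the closed graph theorem it suffices to show that $\ell_0$ is continuous. Suppose it is not. Since $\ell_a(f)=\ell_0(\tau_af)$, no $\ell_a$ is continuous.

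Let $a_j=1/j$ and $q_j=\prod_{l<j}(x-a_l)^2$. The functional
\[
v\longmapsto\ell_{a_j}(q_jv)=q_j(a_j)\,\ell_{a_j}(v)+q_j'(a_j)\,v(a_j)
\]
is discontinuous, and hence unbounded on every neighbourhood of zero. So we can successively choose $v_j\in F_1$ with
\[
|\ell_{a_j}(q_1v_1+\dots+q_jv_j)|\ge j,\qquad p_j(q_jv_j)\le2^{-j},\qquad p_j\Bigl(\frac{q_j}{(x-a_l)^2}\,v_j\Bigr)\le2^{-j}\quad(l<j).
\]
Let $f=\sum_jq_jv_j$. By the last condition, the tail $\sum_{k>j}q_kv_k$ is $(x-a_j)^2$ times an element of $F_1$. By the product rule, $\ell_{a_j}$ vanishes on it. Thus $|\partial f(1/j)|\ge j$ for all $j$. This contradicts Proposition \ref{continuous} for $\partial f\in F_1$.
\end{proof}

Together with Theorem \ref{classical}, these lemmas give the following.

\begin{theorem}\label{rigid}
Every Fr\'echet calculus is a topological calculus. In particular its functions are smooth and its derivatives are the classical ones.
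\end{theorem}

Although the hypothesis concerns only the objects $K^n$, the conclusion extends to all objects.

\begin{corollary}\label{limit}
Let $\X$ be a differential category over $\kk$ with enough points, whose calculus is Fr\'echet. Then for every object $A$ and all maps $f:\oc A\to K$ and $a,v:K\to A$,
\[
(\widehat a\otimes v)\,\dd f=\lim_{t\to0}\frac{f(a+tv)-f(a)}{t}.
\]
In particular, the modality has no other deriving transformation if, for each $A$, the maps $\widehat a\otimes v$ are jointly epic and the maps $\oc A\to K$ are jointly monic.
\end{corollary}
\begin{proof}
Let $g=ea+\varepsilon v:\oc K\to A$ and $h=\delta\,\oc(g)f\in F_1$, so that $h(t)=f(a+tv)$. By \textbf{[d.1]} and \textbf{[d.3]} we have $\dd g=ev$. So \eqref{chain} gives $\partial h=(\delta\,\oc(g)\otimes v)\,\dd f$. Now evaluate at $0$ and apply Theorem \ref{rigid}. For the last statement, note that neither the hypotheses nor the limit depend on $\dd$.
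\end{proof}

\section{Constructing Calculi from Scales}\label{scalesec}

In this section we construct the real calculi which appear in the classification.

\begin{definition}
A \textbf{weight} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(s+t)\le\omega(s)+\omega(t)$. A \textbf{scale} is a non-empty set $W$ of weights such that:
\begin{description}
\item[{\bf [S.1]}] if $\omega,\omega'\in W$, then $\max(\omega,\omega')\in W$;
\item[{\bf [S.2]}] if $\omega\in W$, then $t\mapsto\omega(2t)+\log(1+t)$ is in $W$;
\item[{\bf [S.3]}] if $\omega\in W$ and $\omega'$ is a weight with $\omega'-\omega$ bounded above, then $\omega'\in W$.
\end{description}
A scale is \textbf{countably generated} if it has a countable subset such that every weight in the scale is bounded by a member of that subset plus a constant.
\end{definition}

Every weight satisfies
\begin{equation}\label{sub}
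\omega(t)\le(1+t/s)\,\omega(s)\qquad(s>0,\ t\ge0).
\end{equation}
An \textbf{enlargement} of $\omega$ is a weight $\omega'(t)=\omega(Ct)+C\log(1+t)+C$ with $C\ge1$. Scales are closed under enlargement, by \textbf{[S.2]} and \textbf{[S.3]}. We shall often use that any expression $C_1(1+t)^{C_2}\ee^{\omega(C_3(1+t))}$ is bounded by $\ee^{\omega'(t)}$ for some enlargement $\omega'$.

For a continuous function $u(\theta)$ on $(\R/2\pi\Z)^n$ with Fourier coefficients $u_m$, put
\[
\|u\|_\omega=\sum_{m\in\Z^n}|u_m|\,\ee^{\omega(|m|)}.
\]
This norm dominates the supremum norm, and it is submultiplicative because $\omega$ is a weight. The functions for which it is finite form a Banach algebra $A_\omega$, the Beurling algebra of $\omega$. For $R>0$ let $c_R(\theta)=(R\cos\theta_1,\dots,R\cos\theta_n)$, whose image is the cube $Q_R=[-R,R]^n$.

\begin{definition}
For a scale $W$, let $\E_W(\R^n)$ be the algebra of continuous functions $f:\R^n\to\R$ such that
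\[
\|f\|_{R,\omega}:=\|f\circ c_R\|_\omega<\infty\qquad\text{for all }R>0\text{ and }\omega\in W,
\]
with the topology defined by these submultiplicative seminorms.
\end{definition}

Let $T_r$ be the Chebyshev polynomial, defined by $T_r(\cos\theta)=\cos r\theta$. For $m\in\Z^n$ put $T_{m,R}(x)=\prod_jT_{|m_j|}(x_j/R)$, so that $\|T_{m,R}\|_{R,\omega}=\ee^{\omega(|m|)}$. Let $f\in\E_W(\R^n)$ and let $b_m$ be the Fourier coefficients of $f\circ c_R$. Since $f\circ c_R$ is even in each variable,
\begin{equation}\label{cheb}
f=\sum_{m\in\Z^n}b_m\,T_{m,R}\quad\text{on }Q_R,\qquad\qquad\|f\|_{R,\omega}=\sum_{m\in\Z^n}|b_m|\,\ee^{\omega(|m|)}.
\end{equation}

\begin{lemma}\label{linear}
The algebra $\E_W(\R^n)$ is complete, has continuous evaluations, and contains the polynomials as a dense subspace. Its members are smooth, the classical partial derivatives are continuous operators on it, and it satisfies \textbf{\em [T.2]}. Every continuous seminorm is bounded by a multiple of a single $\|\cdot\|_{R,\omega}$, where $R$ may be taken to be an integer.
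\end{lemma}
\begin{proof}
Since $\|f\|_{R,\omega}\ge\sup_{Q_R}|f|$, evaluations are continuous and a Cauchy net converges locally uniformly to some $f$. Its composite with $c_R$ converges in $A_\omega$, necessarily to $f\circ c_R$. This proves completeness.

If $P$ is a polynomial of degree at most $r$, then $P\circ c_R$ is a trigonometric polynomial with frequencies $|m|\le r$, so
\[
\|P\|_{R,\omega}\le(2r+1)^n\,\ee^{\omega(r)}\sup_{Q_R}|P| .
\]
Apply this to the translated terms of the expansion \eqref{cheb} on a larger cube $Q_{R'}$. For an enlargement $\omega'$ depending only on $\omega$ and $n$, we obtain
\begin{equation}\label{shift}
\|\tau_af\|_{R,\omega}\le\|f\|_{R',\omega'}\qquad\text{whenever }R+|a|\le R'.
\end{equation}
The case $a=0$, together with \textbf{[S.1]}, proves the last assertion. The partial sums of \eqref{cheb} converge to $f$ in $\|\cdot\|_{R,\omega}$, so the polynomials are dense. By \eqref{shift}, translations by bounded vectors are equicontinuous. For a polynomial $P$ the map $a\mapsto\tau_aP$ is continuous, and \textbf{[T.2]} follows by density.

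Finally, $|T_r'|\le r^2$ on $[-1,1]$. So \eqref{cheb} may be differentiated term by term on $Q_R$, and
\[
\|\partial f/\partial x_j\|_{R,\omega}\le R^{-1}\sum_m|b_m|\,|m|^2(2|m|+1)^n\ee^{\omega(|m|)}\le\|f\|_{R,\omega''}
\]
for an enlargement $\omega''$ independent of $f$. Smoothness follows by iteration.
\end{proof}

For substitution we follow the standard method for algebras of absolutely convergent Fourier series \cite{Kah70}, which is to estimate imaginary exponentials. It is important that the exponent below is $\omega(12\lambda)$ and not a multiple of it, since a scale need not be closed under multiples.

\begin{lemma}\label{exponential}
Let $\omega\ge1$ be a weight and let $\omega^\sharp(t)=\omega(8t)+\log(1+t)$. If $u$ is real-valued, $\lambda\ge1$ and $\|u\|_{\omega^\sharp}\le\lambda$, then
\[
\|\ee^{\ii u}\|_\omega\le6\,(25\lambda)^n\,\ee^{\omega(12\lambda)} .
\]
\end{lemma}
\begin{proof}
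See Appendix \ref{appA}.
\end{proof}

\begin{proposition}\label{existence}
For every scale $W$, the algebras $\E_W(\R^n)$ with the classical derivatives form a multiplicatively convex topological calculus $\E_W$. If $W$ is countably generated, they are separable Fr\'echet algebras.
\end{proposition}
\begin{proof}
By Lemma \ref{linear}, the first statement only requires that substitution be defined and continuous. Fix $g\in\E_W(\R^n)^k$, $R>0$ and $\omega\in W$; we may assume that $\omega\ge1$. Choose $R'>\max_l\|g_l\|_{R,\omega^\sharp}$. The power series of $\arccos$ at $0$ has radius of convergence $1$. So the real-valued functions
\[
u_l=\arccos\bigl((g_l\circ c_R)/R'\bigr)
\]
belong to $A_{\omega^\sharp}$, and $g\circ c_R=c_{R'}\circ u$. Choose $L\ge1$ with $\|u_l\|_{\omega^\sharp}\le L$ for all $l$.

Let $f\in\E_W(\R^k)$, and let $b_m$ be the Fourier coefficients of $f\circ c_{R'}$. Then $f\circ g\circ c_R=\sum_mb_m\ee^{\ii m\cdot u}$. Lemma \ref{exponential} with $\lambda=L(1+|m|)$ gives
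\[
\|f\circ g\|_{R,\omega}\le\sum_{m\in\Z^k}|b_m|\,6\bigl(25L(1+|m|)\bigr)^n\ee^{\omega(12L(1+|m|))}\le\|f\|_{R',\omega'}
\]
for an enlargement $\omega'$ independent of $f$. This proves the first statement. If $W$ is countably generated, Lemma \ref{linear} shows that countably many seminorms define the topology and that the polynomials with rational coefficients are dense.
\end{proof}

\section{The Classification}

In this section we prove that there are no other multiplicatively convex examples. Let $F$ be a multiplicatively convex topological calculus over $\R$.

We work in the complexification $F_n^\C=F_n+\ii F_n$. A submultiplicative seminorm $p$ on $F_n$ extends to one on $F_n^\C$, namely $f\mapsto\inf\{\sum_j|z_j|\,p(f_j):f=\sum_jz_jf_j,\ z_j\in\C,\ f_j\in F_n\}$. Call a seminorm $p$ on $F_n^\C$ \textbf{admissible} if it is continuous and submultiplicative and $p(f)\ge|f(0)|$ for all $f$. Every continuous seminorm is bounded by a multiple of an admissible one.

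If $H$ is an entire function of one variable and $f\in F_n^\C$, the Taylor series of $H$ shows that $H\circ f\in F_n^\C$. For admissible $p$, Cauchy's estimates give
\begin{equation}\label{entire}
p(H\circ f)\le2\,p(1)\sup_{|\zeta|\le\rho}|H(\zeta)|\qquad\text{whenever }p(f)\le\rho/2 .
\end{equation}
In particular the characters $\chi_\xi(x)=\ee^{\ii\xi\cdot x}$ belong to $F_n^\C$, and their Taylor series show that they depend continuously on $\xi\in\R^n$. For an admissible seminorm $p$ on $F_1^\C$ put
\[
\omega_p(t)=\log\sup_{|\xi|\le t}p(\chi_\xi).
\]
Since $\chi_{\xi+\xi'}=\chi_\xi\chi_{\xi'}$ and $p(\chi_\xi)\ge1$, this is a weight. Let $W(F)$ be the set of weights $\omega$ such that $\omega-\omega_p$ is bounded above for some admissible $p$.

\begin{lemma}\label{characters}
The set $W(F)$ is a scale, and for every $n\ge1$:
\begin{enumerate}[{\em (i)}]
\item for each continuous seminorm $p$ on $F_n^\C$ there is $\omega\in W(F)$ with $p(\chi_\xi)\le\ee^{\omega(|\xi|)}$ for all $\xi$;
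\item for each $\omega\in W(F)$ there is a continuous seminorm $q$ on $F_n^\C$ with $\ee^{\omega(|\xi|)}\le q(\chi_\xi)$ for all $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions \textbf{[S.1]} and \textbf{[S.3]} are clear. The character $\chi_\xi\in F_n^\C$ is obtained from $\chi_{|\xi|}\in F_1^\C$ by a substitution $x\mapsto a\cdot x$ with $|a|\le1$. These substitutions are equicontinuous by Lemma \ref{parameters}, which gives (i).

Let $p$ be admissible on $F_1^\C$ and let $C\ge1$. If $\xi,\xi'\in\R$ and $|\xi'|\le C|\xi|$, then $\chi_{\xi'}(x)=\chi_\xi(ax)$ with $|a|\le C$. By Lemma \ref{parameters} again, there is a continuous seminorm $q$ on $F_1^\C$ with
\[
\ee^{\omega_p(C|\xi|)}\le q(\chi_\xi)\qquad(\xi\in\R).
\]
Take $C=2$. By Theorem \ref{classical}, $\partial\chi_t=\ii t\chi_t$, so $(1+t)\,\ee^{\omega_p(2t)}\le q(\chi_t)+q(\partial\chi_t)$ for $t\ge0$. The right-hand side is a continuous seminorm of $\chi_t$, and this proves \textbf{[S.2]}.

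For (ii), choose $p$ with $\omega-\omega_p$ bounded above and take $C=n$. On $F_n^\C$, use a suitable multiple of the maximum of $q$ over the restrictions to the $n$ coordinate axes. This suffices because $|\xi|\le n\max_j|\xi_j|$.
\end{proof}

\begin{lemma}\label{into}
There is a continuous inclusion $F_n\subseteq\E_{W(F)}(\R^n)$.
\end{lemma}
\begin{proof}
Let $f\in F_n$, $R>0$ and $\omega\in W(F)$. Since $\cos\in F_1$, the periodic function $u=f\circ c_R$ belongs to $F_n$. Its Fourier coefficients $b_m$ satisfy
\[
b_m\,\chi_m=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\ee^{-\ii m\cdot a}\,\tau_au\;da
\]
in $F_n^\C$, as one sees by evaluating at points. By Lemma \ref{characters}(ii), applied to an enlargement of $\omega$, there is a continuous seminorm $q$ with $(1+|m|)^{n+1}\ee^{\omega(|m|)}\le q(\chi_m)$. Hence
\[
\|f\|_{R,\omega}\le\Bigl(\sum_{m\in\Z^n}(1+|m|)^{-n-1}\Bigr)\sup_{a\in[0,2\pi]^n}q\bigl(\tau_a(f\circ c_R)\bigr).
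\]
By \textbf{[T.1]} and \textbf{[T.2]}, the right-hand side is a continuous seminorm of $f$.
\end{proof}

The reverse inclusion is harder. We must bound an abstract seminorm by data on a single cube, and $F$ may contain no functions of compact support with which to localize. Instead we split each Chebyshev polynomial into a part of bounded frequency and a part which is bounded on a complex disc. The first is controlled by Lemma \ref{characters} and the second by \eqref{entire}.

\begin{lemma}\label{splitting}
There are constants $\rho>0$ and $L\ge1$ such that, for every integer $r\ge0$,
\[
T_r(\zeta)=\int_{-Lr}^{Lr}\gamma_r(\xi)\,\ee^{\ii\xi\zeta}\,d\xi+H_r(\zeta),
\]
where $\gamma_r$ is piecewise continuous with $|\gamma_r|\le1$, and $H_r$ is entire with $|H_r(\zeta)|\le2$ for $|\zeta|\le\rho$.
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{lemma}\label{onto}
There is a continuous inclusion $\E_{W(F)}(\R^n)\subseteq F_n$.
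\end{lemma}
\begin{proof}
Let $p$ be an admissible seminorm on $F_n^\C$, and take $\omega$ as in Lemma \ref{characters}(i). Choose $R\ge1$ with $p(x_j/R)\le\rho/2$ for all $j$. By \eqref{entire}, $p(H_r(x_j/R))\le4p(1)$ for all $r$ and $j$.

Apply Lemma \ref{splitting} to each factor of $T_{m,R}$ and multiply out. There are $2^n$ terms. In each term, the integral factors combine into a single integral of characters $\chi_{\xi/R}$ with $|\xi|\le L|m|$, against a measure of total variation at most $(1+2L|m|)^n$. The remaining factors are of the form $H_r(x_j/R)$. Therefore
\[
p(T_{m,R})\le\bigl(8\,p(1)\bigr)^n(1+2L|m|)^n\,\ee^{\omega(L|m|)}\le\ee^{\omega'(|m|)}
\]
for an enlargement $\omega'\in W(F)$. For a polynomial $P$ the expansion \eqref{cheb} is finite and holds on all of $\R^n$. It follows that $p(P)\le\|P\|_{R,\omega'}$.

So the inclusion of the polynomials into $F_n$ is continuous for the topology of $\E_{W(F)}(\R^n)$. By density and the completeness of $F_n$, it extends to a continuous linear map $\E_{W(F)}(\R^n)\to F_n$. Evaluations are continuous on both sides, so this map sends each function to itself.
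\end{proof}

\begin{lemma}\label{recover}
For every scale $W$ we have $W(\E_W)=W$.
\end{lemma}
\begin{proof}
An admissible seminorm $p$ on $\E_W(\R)^\C$ is bounded by a multiple of $\|\cdot\|_{R,\omega}$ for some $R$ and some $\omega\in W$ with $\omega\ge1$. Now $\|\chi_\xi\|_{R,\omega}=\|\ee^{\ii\xi R\cos\theta}\|_\omega$. Lemma \ref{exponential}, with $\lambda=1+|\xi|R\,\ee^{\omega^\sharp(1)}$, shows that $\omega_p$ is bounded by an enlargement of $\omega$. Hence $W(\E_W)\subseteq W$.

Conversely let $\omega\in W$. Put $\omega'(t)=\omega(t)+\log(1+t)$ and $p=\|\cdot\|_{2,\omega'}$, which is admissible. Let $t\ge1$. By Parseval's identity, the Fourier coefficients $b_m$ of $\ee^{2\ii t\cos\theta}$ satisfy $\sum|b_m|^2=1$ and $\sum m^2|b_m|^2=2t^2$. So $\sum_{|m|>t}m^2|b_m|^2\ge t^2$, and hence $\sum_{|m|>t}|m||b_m|\ge1$. Thus $p(\chi_t)\ge\ee^{\omega(t)}$ for $t\ge1$, and $\omega\in W(\E_W)$.
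\end{proof}

\begin{theorem}\label{classification}
The assignments $W\mapsto\E_W$ and $F\mapsto W(F)$ are mutually inverse bijections between scales and multiplicatively convex topological calculi over $\R$. Moreover $W\subseteq W'$ if and only if $\E_{W'}$ is continuously included in $\E_W$. Over $\C$, the only multiplicatively convex topological calculus is that of all entire functions, with the topology of locally uniform convergence.
\end{theorem}
\begin{proof}
The first statement combines Theorem \ref{classical}, Proposition \ref{existence}, and Lemmas \ref{characters}, \ref{into}, \ref{onto} and \ref{recover}. In the second, one direction is clear, and the other holds because admissible seminorms restrict along a continuous inclusion.

Over $\C$, each $F_n$ consists of entire functions by Theorem \ref{classical}. By \textbf{[T.2]}, the evaluations at the points of a compact set are equicontinuous, so this inclusion is continuous. Conversely, by multiplicative convexity and completeness, the Taylor series of any entire function converges in $F_n$. Cauchy's estimates show that this inclusion is continuous too.
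\end{proof}

Combining this with Theorem \ref{rigid} removes the continuity assumptions on substitution, translation and differentiation.

\begin{theorem}\label{main}
For a calculus $F$ over $\R$, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item each $F_n$ admits the topology of a separable Fr\'echet algebra with continuous evaluations;
\item $F=\E_W$, with the classical derivatives, for a countably generated scale $W$.
\end{enumerate}
The scale in {\em (ii)} is unique. Over $\C$, the only calculus satisfying {\em (i)} is that of all entire functions.
\end{theorem}
\begin{proof}
Proposition \ref{existence} gives (ii)$\Rightarrow$(i). Assume (i). By Theorem \ref{rigid}, $F$ is a multiplicatively convex topological calculus, so Theorem \ref{classification} applies. This settles the complex case, and in the real case it gives $F=\E_{W(F)}$. The scale $W(F)$ is generated by the weights $\omega_p$, where $p$ runs through an increasing sequence of admissible seminorms defining the topology. Finally, the sets $F_n$ determine their Fr\'echet topologies, and these determine $W$ by Lemma \ref{recover}.
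\end{proof}

By Lemma \ref{extract} and Proposition \ref{correspondence}, we obtain the following.

\begin{corollary}\label{modalities}
Let $\X$ be a differential category over $\R$ with enough points, in which each $\X(\oc(K^n),K)$ is a separable Fr\'echet algebra with continuous evaluations. Then there is a unique countably generated scale $W$ such that $\X(\oc(K^n),K)=\E_W(\R^n)$ for all $n$. The assignment $W\mapsto\mathsf S_{\E_W}$ is a bijection from countably generated scales to isomorphism classes of function modalities on $\VEC_\R$ satisfying this hypothesis. On $\VEC_\C$ there is, up to isomorphism, exactly one such function modality.
\end{corollary}

\section{Seely Isomorphisms}\label{seelysec}

In this section we determine which of these calculi behave like the exponential of linear logic. In the presence of biproducts, a coalgebra modality is monoidal exactly when it has the Seely isomorphisms \cite{BCLS20}. For a function modality this requires multiplication $F_n\otimes F_k\to F_{n+k}$ to be bijective. Every $\E_W(\R^2)$ contains $\ee^{xy}$, which is not a finite sum of products $f(x)g(y)$. So none of the modalities $\mathsf S_{\E_W}$ is monoidal. The natural question is what happens for the completed projective tensor product $\widehat\otimes$.

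\begin{proposition}\label{seely}
For a scale $W$, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item $W$ is closed under doubling, that is, $2\omega\in W$ for all $\omega\in W$;
\item multiplication induces an isomorphism $\E_W(\R^n)\mathbin{\widehat\otimes}\E_W(\R^k)\cong\E_W(\R^{n+k})$ of locally convex spaces for all $n$ and $k$;
\item it does so for $n=k=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii): Multiplication is continuous, and the polynomials in $n+k$ variables are dense on both sides. So it suffices to bound the projective seminorms of a polynomial $P$. By \eqref{cheb}, $P=\sum b_{m,m'}\,T_{m,R}\otimes T_{m',R}$. The projective seminorm of $P$ formed from $\|\cdot\|_{R,\omega}$ is therefore at most
\[
\sum|b_{m,m'}|\,\ee^{\omega(|m|)+\omega(|m'|)}\le\|P\|_{R,2\omega}.
\]

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): The isomorphism complexifies. Given $\omega\in W$, take $q$ on $\E_W(\R)^\C$ as in Lemma \ref{characters}(ii). The projective seminorm $q\otimes q$ is then continuous on $\E_W(\R^2)^\C$. By Lemma \ref{characters}(i) there is $\omega'\in W$ with
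\[
\ee^{2\omega(t)}\le q(\chi_t)^2=(q\otimes q)(\chi_{(t,t)})\le\ee^{\omega'(2t)} .
\]
Hence $2\omega\in W$.
\end{proof}

\section{Separating Examples}\label{examples}

Here we locate the familiar classes of functions in the classification, and then test the hypotheses. The first group of examples is summarized in the following table.
\[
\begin{array}{l|l|c|c}
\text{Calculus}&\text{Weights, as }t\to\infty&\text{Countably generated}&\text{Doubling}\\ \hline
\text{smooth}&O(\log t)&\text{yes}&\text{yes}\\
\text{Example \ref{exlog}}&\le\log^2t+O(\log t)&\text{yes}&\text{no}\\
\text{Gevrey of order }s>1&o(t^{1/s})&\text{no}&\text{yes}\\
\text{real analytic}&o(t)&\text{no}&\text{yes}\\
\text{real entire}&\text{all weights}&\text{yes}&\text{yes}
\end{array}
\]

\begin{example}
For the smooth functions, the seminorm $p(f)=\sum_{j\le k}\sup_{Q_R}|f^{(j)}|/j!$ has $\omega_p(t)=k\log(1+t)+O(1)$. So the free $\mathcal C^\infty$-ring modality corresponds to the smallest scale. For the real entire functions, the supremum over a complex disc of radius $r$ has $\omega_p(t)=rt$. By \eqref{sub} they correspond to the scale of all weights. Between these extremes, the weights which are $O(t^\alpha)$ form a countably generated scale for each $0<\alpha<1$. So Corollary \ref{modalities} yields a continuum of modalities.
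\end{example}

\begin{example}
Let $s\ge1$ and let $W$ consist of the weights which are $o(t^{1/s})$. Then $\sum|b_m|\ee^{\omega(|m|)}$ is finite for all $\omega\in W$ if and only if $b_m=O(\ee^{-c|m|^{1/s}})$ for some $c>0$. One direction is clear. If the decay condition fails, there are distinct $m_1,m_2,\ldots\in\Z^n$ with $|b_{m_j}|\ge\exp(-j^{-2}|m_j|^{1/s})$, and the series diverges for the weight
\[
\omega(t)=\sum_jj^{-2}\min(t,|m_j|)^{1/s}\in W .
\]
This decay characterizes the periodic Gevrey functions of order $s$, which for $s=1$ are the real analytic ones. These classes are local and stable under analytic substitution, and $c_R$ has an analytic section over the interior of $Q_R$. So $\E_W$ is the Gevrey class of order $s$. Weights of the displayed form, with $|m_j|$ growing rapidly, also show that $W$ is not countably generated.
\end{example}

\begin{example}\label{exlog}
The functions $\log^2(\ee+t)+k\log(\ee+t)$, for $k\in\mathbb N$, are positive, increasing and concave, and hence are weights. The weights bounded by one of them form a countably generated scale, which is not closed under doubling. This gives a differential modality for which the Seely isomorphism fails even after completion.
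\end{example}

The classification needs multiplicative convexity:

\begin{example}
The polynomials form the calculus of the free symmetric algebra modality. With the finest locally convex topology they form a topological calculus, since every bilinear map between spaces of countable dimension with this topology is continuous. It is not of the form $\E_W$, as it does not contain $\ee^x$.
\end{example}

Without a topological hypothesis, the equations do not even force continuity:

\begin{example}
Let $N$ be the set of non-surjective field endomorphisms of $\C$, which is non-empty by the axiom of choice. No $\nu\in N$ restricts to the inclusion of $\R$. Let $F_n$ consist of the real-valued functions on $\R^n$ which are complex polynomials in the $x_j$ and the $\nu(x_j)$, for $\nu\in N$. Distinct field embeddings $\R\to\C$ are algebraically independent as functions: by Dedekind's lemma, the joint image of $r$ of them is a $\mathbb Q$-subspace spanning $\C^r$, and is therefore Zariski dense.

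We may thus define $\partial_j$ as the formal derivative in $x_j$, treating all the $\nu(x_l)$ as constants. It commutes with complex conjugation, so it preserves $F_n$. Since $N$ is closed under composition, for $g\in F_n$ and $\nu\in N$ the function $\nu\circ g$ is a polynomial in the $\nu'(x_l)$, $\nu'\in N$, alone. It follows that $F$ is closed under substitution and that the chain rule holds. So $\mathsf S_F$ is a function modality. Its calculus contains the additive function $\operatorname{Re}\nu$, which fixes $1$ but is not the identity, and is therefore discontinuous.
\end{example}

Without enough points, separable Fr\'echet algebras do not force smoothness. The following is a variant of the Fa\`a di Bruno construction of Cockett and Seely \cite{CS11}; compare also \cite{GL25}.

\begin{example}
Consider the algebraic theory whose $n$-ary operations are the functions $f(x,s)$ on $\R^n\times\R^n$ whose $x$-derivatives of all orders exist and are jointly continuous. The projections are the $x_j$, and the result of substituting $g$ into $f$ is $f(g(x,s),g(s,s))$. The operators $\partial/\partial x_j$ commute and satisfy \textbf{[C.1]}--\textbf{[C.3]} for this substitution. So the formula of Proposition \ref{correspondence} defines a deriving transformation on the associated finitary monad $\mathsf S$ on $\VEC_\R$. Here $\mathsf S0=\R$, and each $\mathsf S(\R^n)$ is a separable Fr\'echet algebra. The value of $f$ at a point $a$ is $f(a,a)$, which is continuous in $f$. However, every continuous function $h$ arises from the operation $h(s)$, whose derivative is zero.
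\end{example}

\section{Conclusion}

The equations of a differential category hold in many settings which have nothing to do with limits. We have shown that this freedom disappears once the maps are functions and form separable Fr\'echet spaces: the derivative is then the classical one. Among Fr\'echet algebras the only remaining choice is how smooth the functions should be. Over $\C$ there is no choice at all, and over $\R$ the choices are the countably generated scales. The interchange rule was not used in reaching these conclusions, and neither was any monoidal structure on the modality.

Some questions remain. We do not know whether separability is needed in Theorem \ref{rigid}. We have not classified the Fr\'echet calculi which are not multiplicatively convex. Finally, for a modality which is not a function modality, the scale describes only the maps between the objects $K^n$, and one would like to know how many extensions it has to a given category of infinite-dimensional spaces.

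\appendix

\section{Proof of Lemma \ref{exponential}}\label{appA}

Write $u=v+w$, where $v$ is the part of the Fourier series of $u$ with $|m|\le\lambda$. Both $v$ and $w$ are real-valued. Since $\ee^{\omega^\sharp(t)}\ge(1+t)\ee^{\omega(t)}$, we have $\|w\|_\omega\le\lambda/(1+\lambda)\le1$. Expanding $\ee^{\ii w}$ as a series gives
\[
\|\ee^{\ii u}\|_\omega\le\ee\,\|\ee^{\ii v}\|_\omega .
\]
It remains to estimate the Fourier coefficients $b_m$ of $\ee^{\ii v}$, which we do by moving into a complex strip.

Put $y=\omega(8\lambda)/(2\lambda)$, so that $y\ge1/(2\lambda)$. For $0<t\le\lambda$, \eqref{sub} gives $\omega(8\lambda)\le(2\lambda/t)\,\omega(8t)$, that is, $ty\le\omega(8t)$. Hence, for $\theta,\eta\in\R^n$ with $\max_j|\eta_j|\le y$,
\[
|v(\theta+\ii\eta)-v(\theta)|\le\sum_{0<|m|\le\lambda}|u_m|\,|m|\,y\,\ee^{|m|y}\le y\sum_m|u_m|\,|m|\,\ee^{\omega(8|m|)}\le\lambda y .
\]
As $v(\theta)$ is real, it follows that $|\ee^{\ii v(\theta+\ii\eta)}|\le\ee^{\lambda y}$. Shifting the contour in the integral for $b_m$ by $\eta_j=-y\operatorname{sign}(m_j)$, we obtain
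\[
|b_m|\le\ee^{(\lambda-|m|)y}.
\]
By \eqref{sub} with $s=8\lambda$, we also have $\omega(|m|)\le(2\lambda+|m|/4)\,y$. So for $|m|>12\lambda$,
\[
|b_m|\,\ee^{\omega(|m|)}\le\ee^{(3\lambda-3|m|/4)y}\le\ee^{-|m|y/2}\le\ee^{-|m|/(4\lambda)} .
\]
These terms sum to at most $(1+8\lambda)^n$. There are at most $(25\lambda)^n$ indices with $|m|\le12\lambda$, and for these we use $|b_m|\le1$. Altogether $\|\ee^{\ii v}\|_\omega\le2(25\lambda)^n\ee^{\omega(12\lambda)}$. Since $2\ee<6$, the lemma follows. \qed

\section{Proof of Lemma \ref{splitting}}\label{appB}

Let $\Gamma_+$ and $\Gamma_-$ be the closed upper and lower halves of the unit circle, oriented counterclockwise. Put $\kappa(s)=(1+\ee^{\ii s})/2$. If $|s|=1$ and $\operatorname{Im}s\ge0$, then $|\ee^{\ii s}|\le1$ and $\ee^{\ii s}\ne1$, so $|\kappa(s)|<1$. By compactness there are $\rho\in(0,\tfrac12]$ and an integer $L\ge1$ such that
\[
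|\kappa(\pm(w-\zeta))|^L\le\tfrac13\qquad\text{for }w\in\Gamma_\pm\text{ and }|\zeta|\le\rho .
\]
Fix $r$ and put $N=Lr$. For $|\zeta|<1$ define
\[
H_r(\zeta)=\frac1{2\pi\ii}\sum_\pm\int_{\Gamma_\pm}T_r(w)\,\frac{\kappa(\pm(w-\zeta))^N}{w-\zeta}\,dw .
\]
The recurrence $T_{r+1}=2wT_r-T_{r-1}$ shows that $|T_r(w)|\le3^r$ for $|w|\le1$. Hence $|H_r(\zeta)|\le1/(1-\rho)\le2$ for $|\zeta|\le\rho$.

By Cauchy's formula, with $s=w-\zeta$,
\[
T_r(\zeta)-H_r(\zeta)=\frac1{2\pi\ii}\sum_\pm\int_{\Gamma_\pm}T_r(w)\,\frac{1-\kappa(\pm s)^N}{s}\,dw .
\]
Since $\kappa(0)=1$, both integrands are entire in $w$. We may therefore move both paths to the real segment, which $\Gamma_+$ traverses from $1$ to $-1$ and $\Gamma_-$ from $-1$ to $1$. This gives
\[
T_r(\zeta)-H_r(\zeta)=\frac1{2\pi}\int_{-1}^1T_r(w)\,\frac{\kappa(s)^N-\kappa(-s)^N}{\ii s}\,dw .
\]
By the binomial theorem,
\[
\frac{\kappa(s)^N-\kappa(-s)^N}{\ii s}=2^{-N}\sum_{j=0}^N\binom Nj\int_{-j}^j\ee^{-\ii\xi s}\,d\xi=\int_{-N}^N\beta(\xi)\,\ee^{-\ii\xi s}\,d\xi ,
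\]
where $\beta$ is a step function with values in $[0,1]$. The required identity thus holds for $|\zeta|<1$, with
\[
\gamma_r(\xi)=\frac{\beta(\xi)}{2\pi}\int_{-1}^1T_r(w)\,\ee^{-\ii\xi w}\,dw .
\]
Since $|T_r|\le1$ on $[-1,1]$, we have $|\gamma_r|\le1/\pi$. Finally, the identity exhibits $H_r$ as the difference of two entire functions. So $H_r$ extends to an entire function, and the identity then holds everywhere. \qed

\end{document}
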